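\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title[Elliptic measures for DKP operators: a short proof]{Elliptic measures for Dahlberg-Kenig-Pipher operators: A short proof of the asymptotically optimal estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bortz, Toro and Zhao proved that the logarithm of the elliptic kernel has vanishing mean oscillation when the coefficients of a divergence form operator in the upper half space satisfy the vanishing weak Dahlberg-Kenig-Pipher condition. We give a short proof of their theorem.

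We solve one Dirichlet problem in a half ball, test the equation once, and obtain a reverse Jensen inequality at the boundary. The comparison principle carries this inequality over to elliptic measure, for finite and infinite poles alike. No Carleson estimate for solutions and no theory of weights is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the elliptic measure $\omega_L$ of a uniformly elliptic operator $L=-\divg A\nabla$ in $\ree_+$, with real coefficients that need not be symmetric. In general $\omega_L$ can be singular with respect to Lebesgue measure \cite{CFK}. Kenig and Pipher \cite{KP} showed that it is an $A_\infty$ weight when $\nabla A$ satisfies a Carleson condition proposed by Dahlberg, and Dindo\v{s}, Petermichl and Pipher \cite{DPP} studied the case of a small Carleson norm. The weak Dahlberg-Kenig-Pipher (DKP) condition asks only for a Carleson bound on the $L^2$ oscillation of $A$ over Whitney regions. Our purpose is to give a simple proof of the following theorem of Bortz, Toro and Zhao \cite[Theorem 1.1]{BTZ}. The definitions are in Section \ref{prelim.sect}.

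\begin{theorem}\label{main.thrm}
Suppose that $A$ is elliptic on $\ree_+$ and satisfies the vanishing weak DKP condition, and let $L=-\divg A\nabla$. Then the elliptic measures $\omega_L^\infty$ and $\omega_L^X$, $X\in\ree_+$, are absolutely continuous with respect to Lebesgue measure, and their densities satisfy
\[
\log k_L^\infty\in VMO(\rn),\qquad \log k_L^X\in VMO_{loc}(\rn).
\]
\end{theorem}

The proof in \cite{BTZ} starts from the Carleson estimates for the Green function due to David, Li and Mayboroda \cite{DLM1}. It converts them into a bound on a Carleson measure that Fefferman, Kenig and Pipher \cite{FKP} attach to a doubling weight, extends the criterion of \cite{FKP} from weights to measures, and applies Korey's theorems on asymptotic weights \cite{Kor1,Kor2}. Finite poles are then handled with kernel functions. Bortz, Egert and Saari \cite{BES} later found a shorter, quantitative substitute for Korey's argument, but their application to elliptic measure still goes through \cite{DLM1} and \cite{BTZ}. The small constant theorem of \cite{DLM2} takes Theorem \ref{main.thrm} as an input.

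We use none of these results. Instead we estimate directly the defect in Jensen's inequality,
\[
J(\omega,\Delta)=\log\frac{\omega(\Delta)}{|\Delta|}-\fint_\Delta\log k\,dy,
\]
where $k$ is the density of the absolutely continuous part of $\omega$. Averaging the coefficients gives a function $D$, comparable to the distance to the boundary, such that $A^T\nabla D$ differs by a Carleson error from a divergence free field $V$ with unit flux through $\rn$. Let $h$ solve the adjoint equation in a half ball $T$ with boundary values $D$, let $k$ be its conormal derivative on the base $\Delta$, and put $v=\log(h/D)$. Testing the equation with $D/h-1$ gives, formally,
\[
\int_\Delta(k-1-\log k)\,dy+\iint_T D\,A\nabla v\cdot\nabla v\,dY=\iint_T(V-A^T\nabla D)\cdot\nabla v\,dY .
\]
Both terms on the left are non-negative, and the second absorbs the factor $\nabla v$ on the right. Lemma \ref{key.lem} is a rigorous form of this computation that assumes nothing about the existence of $k$. The comparison principle then lets us replace $h$ by a Green function.

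The PDE facts that we quote are the De Giorgi-Nash-Moser theory, the comparison principle and the Riesz formula. They hold for all bounded measurable elliptic coefficients, including those whose elliptic measure is singular.

Several of the ingredients have a history. The closest computation known to us is that of Feneuil, Li and Mayboroda \cite{FLM}, who integrate by parts to obtain a Carleson estimate for $\nabla\log(u/D)$, with $u$ a positive solution and $D$ a smooth distance. There the $A_\infty$ property is established separately and is used to control one of the terms. Here the boundary term is the quantity being estimated. Feneuil \cite{Fen} reads off the elliptic measure of certain model operators from exact solutions comparable to the distance. Test functions with the solution in the denominator go back to Picone and to Moser \cite{Mos}, and the form of Lemma \ref{key.lem} is modelled on the variational formula for relative entropy \cite{DV}. Averaging the coefficients and exchanging a vertical for a horizontal derivative are familiar from \cite{KP,DPP}. The passage from a nearly sharp reverse Jensen inequality to small mean oscillation is due to Sarason \cite{Sar}; see also \cite{Kor2}. What we add is the use of the solution $h$ with data $D$, which removes all cut-off functions and leaves the entropy as the only boundary term.

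Section \ref{prelim.sect} contains the definitions and Section \ref{classical.sect} the classical tools. In Section \ref{quant.sect} we prove the local estimate, Theorem \ref{quant.thrm}, and in Section \ref{proof.sect} we deduce Theorem \ref{main.thrm}. Section \ref{remarks.sect} records what the same estimate gives without the vanishing hypothesis.

\section{Preliminaries and Notation}\label{prelim.sect}

Let $n\ge2$. We write $Y=(y,s)$ for points of $\ree_+=\rn\times(0,\infty)$ and identify $\rn$ with its boundary. For $x\in\rn$ and $r>0$, let $B(x,r)$ be the open ball of $\ree$ centered at $(x,0)$, and set
\[
\Delta(x,r)=B(x,r)\cap\rn,\qquad T(x,r)=B(x,r)\cap\ree_+,\qquad W(x,r)=\Delta(x,r)\times(r/2,r].
\]
Double integrals with no domain indicated are taken over $\ree_+$.

A real measurable matrix function $A$ on $\ree_+$ is \emph{$\Lambda$-elliptic} if $|A\xi|\le\Lambda|\xi|$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ for all $\xi\in\ree$. We fix such an $A$ and put $L=-\divg A\nabla$ and $L^T=-\divg A^T\nabla$. The constants $C$, $C_0$, $\eta$, and those implicit in $\lesssim$, depend only on $n$ and $\Lambda$.

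\begin{definition}[Weak DKP conditions]\label{DKP.def}
Set
\[
\alpha_2(x,r)=\inf_{A_0}\Big(\frac1{|W(x,r)|}\iint_{W(x,r)}|A-A_0|^2\,dY\Big)^{1/2},\qquad d\mu(x,r)=\alpha_2(x,r)^2\,\frac{dx\,dr}{r},
\]
where $A_0$ ranges over the constant $\Lambda$-elliptic matrices, and let
\[
N(r)=\sup_{x\in\rn}\frac{\mu(T(x,r))}{|\Delta(x,r)|},\qquad \|\mu\|_{\mathcal C}=\sup_{r>0}N(r).
\]
The \emph{weak DKP condition} is that $\|\mu\|_{\mathcal C}<\infty$. The \emph{vanishing weak DKP condition} requires in addition that $N(r)\to0$ as $r\to0$.
\end{definition}

\begin{definition}[$BMO$, $VMO$ and $VMO_{loc}$]
The mean oscillation of $g\in L^1_{loc}(\rn)$ on a ball $\Delta$ is $\fint_\Delta|g-\fint_\Delta g|\,dy$. We write $g\in BMO$ if it is bounded over all balls. We write $g\in VMO$ if, moreover, the mean oscillation on $\Delta(x,r)$ tends to $0$ as $r\to0$, uniformly in $x\in\rn$. The class $VMO_{loc}$ is defined by this limit alone, with uniformity for $x$ in compact sets.
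\end{definition}

\begin{definition}[Jensen defect]
Let $\omega$ be a finite Borel measure on a ball $\Delta\subset\rn$, and let $k$ be the density of its absolutely continuous part. We set
\[
J(\omega,\Delta)=\log\frac{\omega(\Delta)}{|\Delta|}-\fint_\Delta\log k\,dy\in[0,\infty],
\]
with the convention that $J(\omega,\Delta)=\infty$ if $\omega(\Delta)=0$.
\end{definition}

It is immediate from the definition that, for constants $0<m\le M$,
\begin{equation}\label{Jcompare.eq}
m\,\omega'\le\omega\le M\omega'\ \text{ on }\Delta\quad\Longrightarrow\quad J(\omega,\Delta)\le J(\omega',\Delta)+\log(M/m).
\end{equation}

\section{Classical estimates}\label{classical.sect}

Let $\cS(x,R)$ be the set of non-negative weak solutions of $L^Tu=0$ in $T(x,R)$ that vanish continuously on $\Delta(x,R)$. By Harnack's inequality such a function is either positive or identically zero. By Caccioppoli's inequality at the boundary it belongs to $W^{1,2}(T(x,r))$ for all $r<R$. The next lemma is standard.

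\begin{lemma}[Riesz measures]\label{Riesz.lem}
For each $u\in\cS(x,R)$ there is a unique non-negative Radon measure $\omega_u$ on $\Delta(x,R)$ such that
\begin{equation}\label{Riesz.eq}
\int F(y,0)\,d\omega_u(y)=-\iint A^T\nabla u\cdot\nabla F\,dY,\qquad F\in C_c^\infty(B(x,R)).
\end{equation}
If $u,w\in\cS(x,R)$ and $u\le w$, then $\omega_u\le\omega_w$.
\end{lemma}

\begin{proof}
We may assume $u>0$. For $F\ge0$, test the equation with $F\min\{u/\eps,1\}$ to get
\[
\iint\min\{u/\eps,1\}\,A^T\nabla u\cdot\nabla F\,dY=-\frac1\eps\iint_{\{u<\eps\}}F\,A^T\nabla u\cdot\nabla u\,dY\le0.
\]
Letting $\eps\to0$, we see that the right side of \eqref{Riesz.eq} is a non-negative distribution, hence a Radon measure. It is supported on $\rn$ because $u$ is a solution. Finally, $\omega_w-\omega_u=\omega_{w-u}\ge0$.
\end{proof}

Elliptic measures enter the proof only as examples of Riesz measures.
\begin{itemize}
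\item Let $X=(x_0,t)\in\ree_+$ and let $G_L$ be the Green function. For every $x\in\rn$ and $R<t$, the function $u=G_L(X,\cdot)$ is a positive element of $\cS(x,R)$. The Riesz formula \cite[Lemma 2.25]{HMT} says that $\omega_u=\omega_L^X$ on $\Delta(x,R)$.
\item The Green function with pole at infinity is a positive function $U$ that belongs to $\cS(x,R)$ for all $x$ and $R$. The elliptic measure with pole at infinity is $\omega_L^\infty=\omega_U$. See \cite{KT} and \cite[Section 2]{DLM2} for the construction; the normalization of $U$ plays no role here.
\end{itemize}

We also need the comparison principle of Caffarelli, Fabes, Mortola and Salsa \cite{CFMS}: there is $C_0\ge2$ such that, if $u,h\in\cS(x,R)$ and $h>0$, then
\begin{equation}\label{BHP.eq}
\sup_{T(x,R/2)}\frac uh\le C_0\inf_{T(x,R/2)}\frac uh .
\end{equation}
A short proof is given in \cite{DS}. It uses only the Harnack and weak Harnack inequalities, and so does not require symmetry. The usual iteration gives the following.

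\begin{lemma}[Oscillation of quotients]\label{quot.lem}
There is $\eta>0$ such that, for positive $u,h\in\cS(x,R)$ and $0<\tau\le1/2$, the infimum $m$ and the supremum $M$ of $u/h$ on $T(x,\tau R)$ satisfy $\log(M/m)\le C\tau^\eta$.
\end{lemma}

\begin{proof}
For $j\ge1$ let $m_j$ and $M_j$ be the infimum and supremum on $T(x,2^{-j}R)$. By \eqref{BHP.eq}, $M_1\le C_0m_1$. Applying \eqref{BHP.eq} to $u-m_jh$ and $h$ gives $M_{j+1}-m_j\le C_0(m_{j+1}-m_j)$, and therefore $M_{j+1}-m_{j+1}\le(1-C_0^{-1})(M_j-m_j)$. Hence $\log(M_j/m_j)\le(M_j-m_j)/m_1\le C_0(1-C_0^{-1})^{j-1}$.
\end{proof}

\section{A local quantitative estimate on the Jensen defect}\label{quant.sect}

All of our conclusions come from the following estimate.

\begin{theorem}\label{quant.thrm}
Let $u\in\cS(x,R)$ be positive and let $0<\tau\le1/2$. Then
\[
J\big(\omega_u,\Delta(x,\tau R)\big)\le C\Big(\tau^\eta+\frac{\mu(T(x,2R))}{(\tau R)^n}\Big).
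\]
\end{theorem}

We first construct an approximate solution whose Riesz measure is, up to a Carleson error, Lebesgue measure. This is the only place where the oscillation of $A$ appears.

\begin{lemma}\label{approx.lem}
There are a Lipschitz function $D$ with $\Lambda^{-1}s\le D(y,s)\le\Lambda s$ and a bounded vector field $V$ on $\ree_+$ such that
\begin{equation}\label{flux.eq}
\int_{\rn}F(y,0)\,dy=-\iint V\cdot\nabla F\,dY,\qquad F\in C_c^\infty(\ree),
\end{equation}
and such that $E:=A^T\nabla D-V$ satisfies
\begin{equation}\label{error.eq}
\iint_{T(x,R)}\frac{|E|^2}{D}\,dY\lesssim\mu(T(x,2R)),\qquad x\in\rn,\ R>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $a=A^Te_{n+1}$. Fix a smooth function $\varphi\ge0$ with integral $1$, supported in the unit ball of $\ree$, and for $Y=(y,s)$ put
\[
b(Y)=\Big(\frac{10}s\Big)^{n+1}\iint a(Z)\,\varphi\Big(\frac{10(Y-Z)}{s}\Big)\,dZ .
\]
Write $b=(b',\beta)\in\rn\times\mathbb R$. Then $b$ is smooth, $|b|\le\Lambda$ and $\beta\ge\Lambda^{-1}$. If $B_Y$ is the ball with center $Y$ and radius $s/10$, then for every constant vector $a_0$
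\begin{equation}\label{mollify.eq}
|b(Y)-a_0|+s|\nabla b(Y)|\lesssim\frac1{|B_Y|}\iint_{B_Y}|a-a_0|\,dZ .
\end{equation}
In particular $s|\nabla b|\lesssim1$. Define
\[
D=\frac s\beta,\qquad P=\frac{s\,b'}{\beta},\qquad V=(\partial_sP,\ 1-\divg_yP).
\]
The functions $D$ and $P$ are Lipschitz and vanish at $s=0$. Integration by parts shows that $\iint\partial_sP\cdot\nabla_yF$ and $\iint(\divg_yP)\,\partial_sF$ both equal $-\iint P\cdot\nabla_y\partial_sF$. Thus $\iint V\cdot\nabla F=\iint\partial_sF$, which is \eqref{flux.eq}.

By the product rule, $A^T\nabla D=a/\beta+O(s|\nabla b|)$ and $V=b/\beta+O(s|\nabla b|)$, so
\[
|E|\lesssim|a-b|+s|\nabla b|.
\]
Let $W'(z,r)=\Delta(z,r/2)\times(2r/3,5r/6)$. If $Y\in W'(z,r)$, then $B_Y\subset W(z,r)$ and $|B_Y|\gtrsim r^{n+1}$. Using \eqref{mollify.eq} with $a_0=A_0^Te_{n+1}$ and taking the infimum over $A_0$, we obtain
\[
\iint_{W'(z,r)}|E|^2\,dY\lesssim r^{n+1}\alpha_2(z,r)^2 .
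\]
Integrate this over $(z,r)\in T(x,2R)$ against $r^{-n-2}\,dz\,dr$. For fixed $Y=(y,s)\in T(x,R)$, the pairs $(z,r)$ with $Y\in W'(z,r)$ are those with $6s/5<r<3s/2$ and $|z-y|<r/2$. They lie within distance $s$ of $Y$, hence in $T(x,2R)$, and the integral of $r^{-n-2}$ over them is $c_n/s$ with $c_n>0$. Fubini's theorem now gives \eqref{error.eq}.
\end{proof}

Fix $T=T(x,R)$. Let $h\in W^{1,2}(T)$ be the Lax-Milgram solution of
\[
L^Th=0\ \text{ in }T,\qquad h-D\in W^{1,2}_0(T).
\]
Since $T$ is a Lipschitz domain and $D$ is Lipschitz, $h$ is continuous on $\overline T$ and equals $D$ on $\partial T$ \cite[Section 8.10]{GT}. By the maximum principle and Harnack's inequality, $h>0$ in $T$. Thus $h\in\cS(x,R)$, and it has a Riesz measure $\omega_h$.

\begin{lemma}\label{key.lem}
For every $f\in C_c^\infty(\Delta(x,R))$,
\begin{equation}\label{key.eq}
\int f\,dy-\int(e^f-1)\,d\omega_h\le K:=\frac\Lambda2\iint_T\frac{|E|^2}{D}\,dY .
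\end{equation}
\end{lemma}

\begin{proof}
Extend $f$ to $F\in C_c^\infty(B(x,R))$. For $\eps>0$ set
\[
D_\eps=D+\eps e^F,\qquad v=\log\frac{h+\eps}{D_\eps}\in W^{1,2}(T)\cap C(\overline T).
\]
On the flat part of $\partial T$ we have $h=D=0$, and on the spherical part we have $h=D$ and $F=0$. So $v=-F$ on all of $\partial T$, and both $v+F$ and $e^{-v}-e^F$ belong to $W^{1,2}_0(T)$.

The fields $V$ and $A^T\nabla h$ are square integrable and divergence free in $T$, so they are orthogonal to gradients of functions in $W^{1,2}_0(T)$. Hence \eqref{flux.eq}, and \eqref{Riesz.eq} applied to $e^F-1$, give
\begin{align*}
\int f\,dy&=\iint_TV\cdot\nabla v\,dY,\\
\int(e^f-1)\,d\omega_h&=-\iint_TA^T\nabla h\cdot\nabla(e^{-v})\,dY=\iint_TA^T(\nabla D_\eps+D_\eps\nabla v)\cdot\nabla v\,dY .
\end{align*}
In the last step we differentiated $h+\eps=D_\eps e^v$ to get $e^{-v}\nabla h=\nabla D_\eps+D_\eps\nabla v$. Subtracting, and using ellipticity and Young's inequality, we find
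\begin{align*}
\int f\,dy-\int(e^f-1)\,d\omega_h
&\le\iint_T\Big(|V-A^T\nabla D_\eps|\,|\nabla v|-\Lambda^{-1}D_\eps|\nabla v|^2\Big)\,dY\\
&\le\frac\Lambda4\iint_T\frac{|E+\eps e^FA^T\nabla F|^2}{D+\eps e^F}\,dY\\
&\le K+\frac{\Lambda^3}2\,\eps\iint_Te^F|\nabla F|^2\,dY .
\end{align*}
Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant.thrm}]
We may assume that $\mu(T(x,2R))$ is finite, and then so is $K$, by \eqref{error.eq}. Let $\Delta=\Delta(x,\tau R)$. The measure $dy+\omega_h$ is finite on $\Delta$, so every bounded Borel function on $\Delta$ is, almost everywhere for this measure, the limit of a uniformly bounded sequence in $C_c^\infty(\Delta)$. Thus \eqref{key.eq}, with the integrals on the left taken over $\Delta$, holds for such functions. By monotone convergence it holds for every Borel $f:\Delta\to[-\infty,\infty)$ that is bounded above.

Let $k$ be the density of the absolutely continuous part of $\omega_h$, and let $S$ be a Borel set of Lebesgue measure zero that carries the singular part. For $\delta>0$ take $f=-\log(k+\delta)$ on $\Delta\setminus S$ and $f=-\infty$ on $S$. Then $\int_\Delta e^f\,d\omega_h=\int_\Delta k/(k+\delta)\,dy\le|\Delta|$. Inserting this in \eqref{key.eq} and letting $\delta\to0$ gives
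\[
\frac{\omega_h(\Delta)}{|\Delta|}-1-\fint_\Delta\log k\,dy\le\frac K{|\Delta|}.
\]
In particular $k>0$ a.e.\ in $\Delta$. Since $\log\lambda\le\lambda-1$ for $\lambda>0$, it follows that $J(\omega_h,\Delta)\le K/|\Delta|$.

Let $m$ and $M$ be the infimum and supremum of $u/h$ on $T(x,\tau R)$. Lemma \ref{Riesz.lem}, applied in $T(x,\tau R)$, shows that $m\,\omega_h\le\omega_u\le M\omega_h$ on $\Delta$. By \eqref{Jcompare.eq} and Lemma \ref{quot.lem},
\[
J(\omega_u,\Delta)\le\frac{K}{|\Delta|}+C\tau^\eta,
\]
and \eqref{error.eq} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main.thrm}}\label{proof.sect}

It remains to pass from $J$ to mean oscillation, which is elementary.

\begin{lemma}\label{real.lem}
Let $\omega$ be a Radon measure on $\rn$. Suppose that $J(\omega,\Delta)\le J_0<\infty$ for all balls $\Delta$ of radius less than some $r_0\in(0,\infty]$. Then $d\omega=k\,dy$ with $\log k\in L^1_{loc}(\rn)$, and on each of these balls
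\begin{equation}\label{osc.eq}
\fint_\Delta\Big|\log k-\fint_\Delta\log k\Big|\,dy\le2J(\omega,\Delta)+2\sqrt{2J(\omega,\Delta)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be the density of the absolutely continuous part. The finiteness of $J$ shows that $\log k\in L^1_{loc}$. By Jensen's inequality, $\omega(\Delta)\le e^{J_0}\int_\Delta k\,dy$ for all small open balls, and hence for all small closed balls. A Radon measure whose lower derivative with respect to another is everywhere finite is absolutely continuous with respect to it \cite[Theorem 2.12]{Mat}. So $\omega\ll k\,dy$, and $\omega$ has no singular part.

Let $\Phi(g)=e^g-1-g$. We claim that $|g|\le\Phi(g)+\sqrt{2\Phi(g)}$ for all real $g$. For $g\ge0$ this follows from $\Phi(g)\ge g^2/2$. For $g\le0$ we have $|g|-\Phi(g)=1-e^g$, while $2\Phi(g)-(1-e^g)^2$ is decreasing and vanishes at $0$.

Now take $g=\log k-\log\fint_\Delta k$. Then $\fint_\Delta\Phi(g)\,dy=J(\omega,\Delta)$, so the claim and the Cauchy-Schwarz inequality give $\fint_\Delta|g|\,dy\le J(\omega,\Delta)+\sqrt{2J(\omega,\Delta)}$. The left side of \eqref{osc.eq} is at most $2\fint_\Delta|g|\,dy$.
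\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thrm}]
Let $\omega=\omega_L^X$ with $X=(x_0,t)$, or let $\omega=\omega_L^\infty$ and $t=\infty$. Apply Theorem \ref{quant.thrm} to the corresponding Green function, with $R=r/\tau$. This gives
\begin{equation}\label{final.eq}
\sup_{x\in\rn}J(\omega,\Delta(x,r))\le C\big(\tau^\eta+\tau^{-n}N(2r/\tau)\big),\qquad0<\tau\le\tfrac12,\quad0<r<\tau t .
\end{equation}
With $\tau=1/2$, we get $J(\omega,\Delta)\le C(1+\|\mu\|_{\mathcal C})$ for all balls of radius less than $t/2$. By Lemma \ref{real.lem}, $d\omega=k\,dy$ with $\log k\in L^1_{loc}(\rn)$, and $\log k\in BMO(\rn)$ if $t=\infty$.

Next let $r\to0$ in \eqref{final.eq} with $\tau$ fixed, and then let $\tau\to0$. Since $N(r)\to0$ as $r\to0$, we obtain
\[
\lim_{r\to0}\ \sup_{x\in\rn}J(\omega,\Delta(x,r))=0 .
\]
By \eqref{osc.eq}, the mean oscillation of $\log k$ on $\Delta(x,r)$ tends to zero with $r$, uniformly in $x\in\rn$. Thus $\log k_L^\infty\in VMO(\rn)$ and $\log k_L^X\in VMO_{loc}(\rn)$.
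\end{proof}

\section{Large and small Carleson norms}\label{remarks.sect}

The vanishing hypothesis was used only in the last limit. For a weight $k$, the supremum of $J(k\,dy,\Delta)$ over all balls is the logarithm of the $A_\infty$ constant $[k]_{A_\infty}$. We therefore also have the following.

\begin{corollary}\label{Ainfty.cor}
If $A$ satisfies the weak DKP condition, then $d\omega_L^\infty=k_L^\infty\,dy$ and
\[
\log[k_L^\infty]_{A_\infty}\le C\big(\|\mu\|_{\mathcal C}^{\eta/(n+\eta)}+\|\mu\|_{\mathcal C}\big).
\]
\end{corollary}

\begin{proof}
In \eqref{final.eq} take $\tau=\min\{1/2,\|\mu\|_{\mathcal C}^{1/(n+\eta)}\}$, or let $\tau\to0$ if $\|\mu\|_{\mathcal C}=0$. Then apply Lemma \ref{real.lem}.
\end{proof}

For large norms this is the half space theorem of Kenig and Pipher \cite{KP}, in the weak DKP form obtained in \cite{BTZ}. For small norms it recovers the fact that $[k_L^\infty]_{A_\infty}$ is close to $1$, proved in \cite{BES} and \cite{DLM2}. The argument of \cite{BES} gives the better exponent $1/2$ in place of $\eta/(n+\eta)$.

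\begin{remark}
The proof of Lemma \ref{approx.lem} uses the oscillation of $A^Te_{n+1}$ and of no other entries. Hence Theorem \ref{main.thrm} and Corollary \ref{Ainfty.cor} remain true if $\alpha_2$ is replaced by the $L^2$ oscillation of the last row of $A$, the other rows being only bounded and measurable, subject to ellipticity. That the last row suffices for the $A_\infty$ property was already known; see \cite{DFM} and the discussion in \cite{Fen}.
\end{remark}

\end{document}
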